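\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{l}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{ex}[pro]{Example}
\newtheorem{que}[pro]{Question}

\begin{document}

\title{The inverse spectral problem for quasianalytic $n$-tuples of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
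\maketitle

\begin{abstract}
\noindent
An absolutely continuous commuting $n$-tuple $\UU$ of unitaries and a compact set $K$ are shown to be the unitary asymptote and the Taylor spectrum of a quasianalytic $n$-tuple of contractions if and only if $K$ is connected, contains the spectrum of $\UU$ and lies in the closed polydisc.
For $n=1$ this solves the problem of K\'erchy and Szalai on the spectra of quasianalytic contractions.
\end{abstract}

\section{Introduction}
\label{intr}

A Hilbert space operator need not have a proper hyperinvariant subspace; see \cite{OpenAI} and \cite{MT}.
For contractions whose powers do not tend strongly to zero, the classical source of such subspaces is the unitary asymptote, which is treated in Chapter IX of \cite{NFBK}.
The spectral subspaces of the asymptote pull back to hyperinvariant subspaces of the contraction, and the contraction is called quasianalytic when all the subspaces obtained in this way are trivial.
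This class has been investigated, e.g., in \cite{Ker01}, \cite{KT} and \cite{KSz14}; a recent summary is given in Section 2 of \cite{Ker26}.
K\'erchy extended the theory to commuting $n$-tuples in \cite{Ker}.

It is natural to ask what quasianalyticity implies about the two basic invariants, the spectrum and the unitary asymptote.
Every restriction on them gives a criterion for the existence of hyperinvariant subspaces.
In the larger class of $C_{10}$-contractions the possible pairs were determined by Bercovici and K\'erchy \cite{BK}.
K\'erchy and Szalai \cite{KSz15} noted that the spectrum of a quasianalytic contraction is connected, and asked whether this is the only new restriction on the spectrum and the residual set.
They singled out the case when both sets are the same closed arc, and the inverse of the contraction is required to have large norm.
Gamal' \cite{Gamal} gave a partial answer, constructing a quasianalytic contraction for which the two sets are equal to a proper arc, with no estimate of the inverse.
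The difficulty is that an example cannot be assembled from summands with different residual sets, since such a sum is never quasianalytic.

In this paper the problem is solved in full, and for every $n$.
We prove that connectedness is the only restriction on the Taylor spectrum, apart from the obvious inclusions, and that the absolutely continuous unitary asymptote can be prescribed together with its multiplicity function.
Moreover, in our examples the spectrum does not decrease on any non-zero invariant subspace.
We are not aware of earlier results of this kind for $n\ge2$.

The $n$-tuple acts on a weighted sum of Hilbert spaces of holomorphic functions, defined on shrinking domains.
The weights decrease so rapidly that the sum inherits the uniqueness property of the summands.
This idea goes back to the quasianalytic classes of Bernstein \cite{Bernstein}.
The other classical ingredients are credited where they are used.

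Section \ref{spectra} contains the definitions, the necessary conditions and the statement of the main theorem.
In Section \ref{polydisc} we attach to every Borel subset of the torus a norm for which a theorem of Khinchin--Ostrowski type holds.
In Section \ref{sheets} the prescribed spectrum is lifted to $\C^{2n+1}$, where the multiplicity function is represented by a family of sheets over the torus.
The summands are introduced in Section \ref{spaces}, and the $n$-tuple is constructed in Section \ref{construction}.
Section \ref{consequences} answers the questions of \cite{KSz15} mentioned above and discusses the hypotheses.

Throughout, $\N$ and $\Z_+$ are the sets of positive and of non-negative integers, $\D$ is the open unit disc, $\T$ is its boundary, and $m$ is the normalized Lebesgue measure on $\T^n$.
Hilbert spaces are complex and separable.
We write $H^\infty(O)$ for the algebra of bounded holomorphic functions on an open set $O$, and $A(\D^n)$ for the algebra of continuous functions on $\ol\D{}^n$ which are holomorphic on $\D^n$.

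\section{Spectra of quasianalytic $n$-tuples}
\label{spectra}

Let $\TT=(T_1,\dots,T_n)$ be a commuting $n$-tuple of contractions on $\HH$, and put $\TT^\kk=T_1^{k_1}\cdots T_n^{k_n}$ for $\kk\in\Z_+^n$.
A \emph{unitary intertwining pair} $(X,\UU)$ consists of a commuting $n$-tuple $\UU$ of unitaries on a space $\K$ and a bounded linear map $X\colon\HH\to\K$ with $XT_i=U_iX$ for all $i$.
It is \emph{minimal} if the linear manifold $\bigcup_{\kk\in\Z_+^n}\UU^{-\kk}X\HH$ is dense in $\K$.
It is a \emph{unitary asymptote} if for every unitary intertwining pair $(X',\UU')$ there is a unique $Y$ intertwining $\UU$ with $\UU'$ such that $X'=YX$.
We need the following facts from \cite{Ker} (Proposition 15, Remark 20 and Proposition 4, respectively).
\begin{itemize}
\item[(A1)] A minimal pair is a unitary asymptote if $\inf_\kk\|\TT^\kk h\|\le\kappa\|Xh\|$ for all $h\in\HH$, with a constant $\kappa$.
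\item[(A2)] There is a minimal pair such that $\|Xh\|=\lim_\kk\|\TT^\kk h\|$ for all $h\in\HH$.
\item[(A3)] Any two unitary asymptotes are related by an invertible $Y$. Hence $\UU$ is determined up to unitary equivalence.
\end{itemize}
Let $E$ be the spectral measure of $\UU$ on $\T^n$.
Its support is the spectrum $\sigma(\UU)$, and $\UU$ is \emph{absolutely continuous} (a.c.) if $E$ vanishes on the sets of Lebesgue measure zero.
The $n$-tuple $\TT$ is \emph{quasianalytic} if, for a unitary asymptote $(X,\UU)$, we have $X\ne0$ and the measures
\[E_{Xh}(\cdot)=\la E(\cdot)Xh,Xh\ra\qquad(0\ne h\in\HH)\]
are equivalent to each other.
This does not depend on the choice of the asymptote (\cite[Lemma 28]{Ker}), and it implies that $X$ is injective.

By $\sigma(\TT)$ we mean the Taylor spectrum, which is the usual spectrum if $n=1$.
Only the following properties will be used; see \cite{Taylor1}, \cite{Taylor2} and Chapter IV of \cite{Muller}.
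\begin{itemize}
\item[(T1)] The compact set $\sigma(\TT)$ contains the joint approximate point spectrum, and is contained in $\sigma(T_1)\times\dots\times\sigma(T_n)$.
\item[(T2)] If $\lambda\notin\sigma(\TT)$, then $\sum_i(T_i-\lambda_iI)\HH=\HH$.
\item[(T3)] If $\sum_i(T_i-\lambda_iI)A_i=I$ with operators $A_i$ in the commutant of $\TT$, then $\lambda\notin\sigma(\TT)$.
\item[(T4)] If $\sigma(\TT)$ is the disjoint union of non-empty compact sets $K_1,K_2$, then there are non-zero invariant subspaces $\HH_j$ with $\sigma(\TT|\HH_j)=K_j$ $(j=1,2)$.
\end{itemize}
The necessary conditions are obtained as in the single operator case.

\begin{pro}
\label{necessary}
If $(X,\UU)$ is a unitary asymptote of the commuting $n$-tuple $\TT$ of contractions, then $\sigma(\UU)\subset\sigma(\TT)\subset\ol\D{}^n$.
If $\TT$ is quasianalytic, then $\sigma(\TT)$ is connected.
\end{pro}

\noindent
\textbf{Proof.}
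We may take the pair given by (A2).
For $\lambda\in\sigma(\UU)$ and $\eps>0$ there is a unit vector $v$ with $\|(U_i-\lambda_iI)v\|<\eps$ for all $i$.
By minimality, $\|Xh-\UU^\kk v\|<\eps$ for some $h$ and $\kk$.
Then $\|Xh\|>1-\eps$ and $\|X(T_i-\lambda_iI)h\|<3\eps$.
Hence, for large $\mm\in\Z_+^n$, the vector $x=\TT^\mm h$ satisfies $\|x\|>1-\eps$ and $\|(T_i-\lambda_iI)x\|<3\eps$ for all $i$.
Both inclusions now follow from (T1).

Suppose that $\sigma(\TT)$ is disconnected, and take $\HH_1,\HH_2$ from (T4).
The restriction of $\UU$ to the reducing subspace generated by $X\HH_j$ gives a unitary asymptote of $\TT|\HH_j$, by (A1).
So $E_{Xh}$ is carried by $K_j$ for every $h\in\HH_j$.
Since $K_1$ and $K_2$ are disjoint, $\TT$ is not quasianalytic.

\rightline{$\square$}

Our main result is the converse.

\begin{thm}
\label{main}
Let $\UU$ be an a.c.\ commuting $n$-tuple of unitaries on a non-zero Hilbert space, and let $K\subset\C^n$ be compact.
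The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] there is a quasianalytic commuting $n$-tuple $\TT$ of contractions which has Taylor spectrum $K$ and a unitary asymptote of the form $(X,\UU)$;
\item[\textup{(ii)}] $K$ is connected and $\sigma(\UU)\subset K\subset\ol\D{}^n$.
\end{itemize}
If \textup{(ii)} holds, then $\TT$ can be chosen so that, in addition,
\begin{itemize}
\item[\textup{(a)}] $\|p(\TT)\|\le\sup_{\D^n}|p|$ for every polynomial $p$;
\item[\textup{(b)}] $\sigma(\TT|\M)\supset K$ for every non-zero invariant subspace $\M$, with equality if $\M$ is hyperinvariant.
\end{itemize}
\end{thm}

Proposition \ref{necessary} shows that (i) implies (ii).
The rest of the proof occupies the next four sections.

\section{Uniqueness on the polydisc}
\label{polydisc}

We need a norm on $A(\D^n)$ whose boundary part lives only on a prescribed set $\omega$, but which is strong enough to give a uniqueness theorem for every subset of $\omega$ of positive measure.
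For $n=1$, results of this type originate in the Khinchin--Ostrowski theorem and in the work of Khrushchev; see \cite{Khr} and \cite{HJ}.
The following version has a short direct proof.

\begin{lem}
\label{KO}
For every Borel set $\omega\subset\T^n$ there are radii $0<r_1<r_2<\dots$, tending to $1$, such that the measure $\nu_\omega$ on $\ol\D{}^n$ defined by
\[\int u\,d\nu_\omega=\int_\omega u\,dm+\sum_{l=1}^\infty2^{-l}\int_{\T^n}u(r_l\zeta)\,dm(\zeta)\]
has the following properties.
Let $\{f_j\}$ be a sequence in $A(\D^n)$, bounded in $L^2(\nu_\omega)$.
\begin{itemize}
\item[\textup{(a)}] If $f_j\to0$ locally uniformly on $\D^n$, then $f_j\to0$ weakly in $L^2(\omega)$.
\item[\textup{(b)}] If $\int_{\beta_j}|f_j|^2\,dm\to0$ for Borel sets $\beta_j\subset\omega$ with $\inf_jm(\beta_j)>0$, then $f_j\to0$ locally uniformly on $\D^n$.
\end{itemize}
\end{lem}

\noindent
\textbf{Proof.}
Let $P_\rho$ be the convolution on $\T^n$ with the product of $n$ Poisson kernels of radius $\rho$.
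It is self-adjoint, preserves positivity and integrals, and tends strongly to $I$ on $L^2(\T^n)$ as $\rho\to1$.
Let $\chi$ be the characteristic function of $\omega$, and let $e_1=\chi,e_2,e_3,\dots$ span a dense subset of $L^2(\omega)\subset L^2(\T^n)$.
Choose the radii so that
\[\|P_\rho e_i-e_i\|_2\le4^{-l}\qquad(i\le l,\ r_l\le\rho<1).\]
Put $Q_l=P_{r_l/r_{l+1}}$; the last estimate applies to $Q_l$.
For a function $u$ on $\ol\D{}^n$ we write $u_{(l)}(\zeta)=u(r_l\zeta)$, $\zeta\in\T^n$.
We may assume that the functions $f=f_j$ lie in the unit ball of $L^2(\nu_\omega)$.
Then $\|f_{(l)}\|_2\le2^{l/2}$, so they are locally uniformly bounded on $\D^n$.

(a): Since $f_{(l)}=Q_lf_{(l+1)}$, for $l\ge i$ we have
\[|\la f_{(l+1)}-f_{(l)},e_i\ra|=|\la f_{(l+1)},e_i-Q_le_i\ra|\le2^{(l+1)/2}4^{-l}.\]
Hence $\la f_{(l)},e_i\ra\to\la f,e_i\ra$ as $l\to\infty$, uniformly in $j$.
For fixed $l$ the left side tends to zero as $j\to\infty$.
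So $\la f_j,e_i\ra\to0$ for every $i$.

(b): By Chebyshev's inequality, after shrinking the sets $\beta_j$ and omitting finitely many indices, we may assume that $m(\beta_j)\ge c>0$ and $|f_j|\le\eta_j$ on $\beta_j$, where $0<\eta_j\le1/2$ and $\eta_j\to0$.
Fix $L$ with $\sum_{l\ge L}4^{-l}\le c/2$, and define
\[v_L=1,\qquad v_{l+1}=Q_l(\chi v_l)\quad(l\ge L).\]
Then $0\le v_l\le1$ and $(1-\chi)v_{l+1}\le|Q_l\chi-\chi|$, whence
\begin{equation}
\label{leak}
\|(1-\chi)v_{l+1}\|_1\le\|(1-\chi)v_{l+1}\|_2\le4^{-l}.
\end{equation}
It follows that $\int\chi v_{l+1}\,dm\ge\int\chi v_l\,dm-4^{-l}$.
Thus $\int_\omega(1-v_l)\,dm\le c/2$, and so
\begin{equation}
\label{mass}
\int_{\beta_j}v_l\,dm\ge c/2\qquad(l\ge L).
\end{equation}

Fix $j$, and let $f=f_j$ and $u=\log(|f|+\eta_j)$.
This function is continuous on $\ol\D{}^n$ and plurisubharmonic on $\D^n$, and $u\le|f|$.
In particular $u_{(l)}\le Q_lu_{(l+1)}$, so that
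\[\int u_{(l)}\chi v_l\,dm\le\int u_{(l+1)}v_{l+1}\,dm\le\int u_{(l+1)}\chi v_{l+1}\,dm+2^{(l+1)/2}4^{-l},\]
by (\ref{leak}).
Also $\int u_{(L)}(1-\chi)\,dm\le2^{L/2}$.
Adding these inequalities we get
\[\int u_{(L)}\,dm\le C+\int u_{(l)}\chi v_l\,dm\qquad(l\ge L),\]
where $C$ depends only on $L$.
As $l\to\infty$, the functions $u_{(l)}$ converge uniformly to $u|\T^n$.
Moreover $u\le\log(2\eta_j)\le0$ on $\beta_j$, and $\int_\omega|f|\,dm\le1$.
Therefore (\ref{mass}) yields
\[\int u_{(L)}\,dm\le C+1+\frac c2\log(2\eta_j).\]
At the points $z$ with $\max_i|z_i|\le r_L/2$, the Poisson kernel of the polydisc $r_L\D^n$ lies between $3^{-n}$ and $3^n$.
At these points
\[\log|f_j(z)|\le u(z)\le3^{-n}\int u_{(L)}\,dm+3^n\int\max(u_{(L)},0)\,dm.\]
The last integral is at most $2^{L/2}$, so $f_j(z)\to0$.
Vitali's theorem completes the proof.

\rightline{$\square$}

\section{Sheets over the torus}
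\label{sheets}

From now on, until the end of Section \ref{construction}, \emph{we fix $\UU$ and $K$ satisfying condition \textup{(ii)} of Theorem \ref{main}.}
By multiplicity theory, $\UU$ is unitarily equivalent to multiplication by the coordinates on
\[\bigoplus_{s\in S}L^2(\omega_s),\qquad\T^n\supset\omega_1\supset\omega_2\supset\cdots,\]
where $S$ is $\N$ or an initial segment of it, and the Borel sets $\omega_s$ have positive measure.
Removing a null set, we may assume that $\omega_1\subset\sigma(\UU)\subset K$.

For $n=1$ and cyclic $\UU$ one could work with functions holomorphic near $K$.
For $n\ge2$ all these functions may extend to a larger set, and in any case they do not produce multiplicity.
We therefore add $n+1$ variables.
Points of $\C^{2n+1}$ will be written as $(z,w)$, with $z=(z_1,\dots,z_n)$ and $w=(w_0,\dots,w_n)$.
The new variables will be given on the torus by series of square roots, similar to those used by Wermer in \cite{Wermer}.

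For $0\le i\le n$ let $J_i=\{l\in\N:l\equiv i\bmod(n+1)\}$.
Choose points $\xi_l\in\T$ so that each of the sets $\{\xi_l:l\in J_i\}$ is dense in $\T$.
Consider the disjoint radial slits
\[\Lambda_l=\left\{r\xi_l:\ 4^{-l}\le1-r\le\tfrac32\,4^{-l}\right\}\qquad(l\in\N),\]
and put $D=\ol\D\setminus\bigcup_l\Lambda_l$.
The slits accumulate only at $\T$, so $D\cap\D$ is open.
Let $a_l,b_l$ be the endpoints of $\Lambda_l$, and let $q_l$ be a holomorphic branch of $\sqrt{(t-a_l)(t-b_l)}$ on $\C\setminus\Lambda_l$.
Then $0<|q_l|\le2$ on $D$.
Multiplying $q_l$ by a smooth cut-off function, we obtain a bounded Lipschitz function $\wt q_l$ on $\C$ which agrees with $q_l$ on $\T$.
Choose $0<\eps_l<2^{-l}$ with $\sum_l\eps_l(\sup|\wt q_l|+\operatorname{Lip}\wt q_l)\le1/2$, and define
\[g_i=\sum_{l\in J_i}\eps_lq_l,\qquad\wt g_i=\sum_{l\in J_i}\eps_l\wt q_l\qquad(0\le i\le n).\]
The function $g_i$ is continuous on $D$, holomorphic on $D\cap\D$, and equal to $\wt g_i$ on $\T$.
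Furthermore, $\sum_i\operatorname{Lip}\wt g_i\le1/2$.

The \emph{lifted spectrum} is the set
\[\Gamma=\left\{\bigl(z,\ t+\wt g_0(z_1),\ \ol z_1+\wt g_1(z_1),\dots,\ol z_n+\wt g_n(z_1)\bigr):z\in K,\ 0\le t\le1\right\}.\]
It is compact and connected, and it projects onto $K$.
For $N\in\N$ we put
\[O_N=\{x\in\C^{2n+1}:\operatorname{dist}(x,\Gamma)<2/N\},\qquad\Omega_N=O_N\cap(\D^n\times\C^{n+1}).\]
Part (b) of the next lemma is the argument used by H\"ormander and Wermer for Lipschitz perturbations of the graph of $\ol z$; see \cite{HW}.

\begin{lem}
\label{domains}
\begin{itemize}
\item[\textup{(a)}] The open set $\Omega_N$ is connected, and its closure contains $\Gamma$.
\item[\textup{(b)}] If $\lambda\in\C^n\setminus K$, then there are $N\in\N$ and $\varphi_1,\dots,\varphi_n\in H^\infty(O_N)$ such that $\sum_i(z_i-\lambda_i)\varphi_i=1$.
\end{itemize}
\end{lem}

\noindent
\textbf{Proof.}
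(a): For $x\in\Gamma$, let $B_x$ be the intersection of $\D^n\times\C^{n+1}$ with the open ball of centre $x$ and radius $2/N$.
This set is convex, and $x$ lies in its closure, because $K\subset\ol\D{}^n$.
Hence $B_x$ meets $B_y$ whenever $|x-y|<2/N$.
Since $\Gamma$ is connected, so is $\Omega_N=\bigcup_xB_x$.

(b): Consider the polynomials $p_i=w_i-\ol\lambda_i-\wt g_i(\lambda_1)$ $(1\le i\le n)$ and $p=\sum_i(z_i-\lambda_i)p_i$.
On $\Gamma$ we have
\[p=|z-\lambda|^2+\sum_{i=1}^n(z_i-\lambda_i)\bigl(\wt g_i(z_1)-\wt g_i(\lambda_1)\bigr),\]
whence $|p|\ge|z-\lambda|^2/2>0$.
So $\varphi_i=p_i/p$ is bounded and holomorphic on $O_N$ if $N$ is large.

\rightline{$\square$}

For $s\in S$, and for $z\in(\ol\D\setminus\{0\})^n$ with $z_1\in D$, we define
\[\Psi_s(z)=\bigl(z,\ s^{-1}+g_0(z_1),\ z_1^{-1}+g_1(z_1),\dots,z_n^{-1}+g_n(z_1)\bigr).\]
This map is continuous, and it is holomorphic in the interior of its domain.
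It sends $K\cap\T^n$ into $\Gamma$.
The \emph{sheets} $\Sigma_s=\Psi_s(\omega_s)\subset\Gamma$ are disjoint, since $w_0-g_0(z_1)=1/s$ on $\Sigma_s$.
The range of $\Psi_s$ has only $n$ complex dimensions, but the branch points make it a set of uniqueness near the torus.

\begin{lem}
\label{branching}
For every $N\in\N$, $s\in S$ and $\zeta\in K\cap\T^n$ there is $\rho>0$ with the following property.
Let $W$ be the set of points $z$ in the domain of $\Psi_s$ with $|z-\zeta|<\rho$.
Then $\Psi_s(W)\subset O_N$, and if $F$ is holomorphic on $\Omega_N$ and $F\circ\Psi_s$ vanishes on a non-empty open subset of $W\cap\D^n$, then $F=0$.
\end{lem}

\noindent
\textbf{Proof.}
Let $B\subset O_N$ and $B'$ be the open balls with centre $\Psi_s(\zeta)$ and radii $2/N$ and $1/N$.
For a small $\delta>0$ put
\[R_i=\{r\xi:1-\delta<r<1,\ \xi\in\T,\ |\xi-\zeta_i|<\delta\},\qquad R=(R_1\cap D)\times R_2\times\dots\times R_n.\]
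The open set $R$ is connected.
Indeed, all but countably many radii miss the slits, and so do all the circles of radius $1-2\cdot4^{-l}$.
Let $J=\{l:\Lambda_l\subset R_1\}$; each of the sets $J\cap J_i$ is infinite.
For a finite set $A\subset J$, let $\Psi^A$ be obtained from $\Psi_s$ by replacing $q_l$ with $-q_l$ for all $l\in A$.
Then $|\Psi^A-\Psi_s|\le4\sum_{l\in J}\eps_l$, and $\min J\to\infty$ as $\delta\to0$.
So we can fix $\delta$ such that $\Psi^A(R)\subset B'$ for every $A$.
Now choose $\rho$ so that $W\cap\D^n\subset R$ and $\Psi_s(W)\subset B$.

Let $F$ be as in the statement.
We claim that $F\circ\Psi^A=0$ on $R$ for every finite $A\subset J$.
For $A=\emptyset$ this follows from the connectedness of $R$.
Assume that it holds for $A$, and let $l\in J\setminus A$.
Substitute $z_1=a_l+\tau^2$, where $\tau$ runs over a small disc about $0$.
The preimage of $\Lambda_l$ is a diameter of this disc.
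The function $\tau\sqrt{a_l-b_l+\tau^2}$ is holomorphic on the disc; it equals $q_l(z_1)$ on one of the two half-discs and $-q_l(z_1)$ on the other.
The remaining terms of the series $g_i$ are holomorphic near $a_l$.
We thus obtain a holomorphic map of $(\tau,z_2,\dots,z_n)$ which agrees with $\Psi^A$ on one half and with $\Psi^{A\cup\{l\}}$ on the other.
Its values lie in $\ol{B'}\cap(\D^n\times\C^{n+1})\subset\Omega_N$.
Its composition with $F$ vanishes on the first half, hence everywhere.
So $F\circ\Psi^{A\cup\{l\}}$ vanishes on an open subset of $R$, and therefore on $R$.
This proves the claim.

Fix $z\in R$ and write $\Psi_s(z)=(z,w^0)$.
By the claim, $F(z,\cdot)$ vanishes at all the points
\[w^0-2\bigl(\eps_{l_0}q_{l_0}(z_1),\dots,\eps_{l_n}q_{l_n}(z_1)\bigr)\qquad(l_i\in J\cap J_i).\]
The numbers $\eps_lq_l(z_1)$ are non-zero and tend to zero.
Applying the identity theorem in one variable at a time, we see that $F(z,\cdot)$ vanishes near $w^0$, and so on the whole ball $\{w:(z,w)\in B\}$.
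Thus $F$ vanishes on the non-empty open set $B\cap(R\times\C^{n+1})$.
By Lemma \ref{domains}(a), $F=0$.

\rightline{$\square$}

To apply Lemma \ref{KO} on the sheets we need domains which avoid the slits.
These are sawtooth regions of the kind introduced by Lusin and Privalov.
For $d\in\N$ define
\[\theta_d(\xi)=\sup_{l\ge d}\max\bigl(0,\ 2\cdot4^{-l}-|\xi-\xi_l|\bigr)\qquad(\xi\in\T).\]
This is a Lipschitz function, and $0\le\theta_d\le2\cdot4^{-d}$.
The sets $\{\theta_d>0\}$ decrease, and their measure tends to zero.
For an open arc $I\subset\T$ of length less than $4^{-d}$, whose endpoints are roots of unity, put
\[G(d,I)=\{r\xi:\ \xi\in I,\ \theta_d(\xi)<1-r<3\cdot4^{-d}\}.\]
This is a Jordan domain in $\D$ with rectifiable boundary.
Its closure misses the origin and all the slits: on $\Lambda_l$ we have $1-r>3\cdot4^{-d}$ if $l<d$, and $1-r<\theta_d(\xi_l)$ if $l\ge d$.
A \emph{box} is a product $G=G(d,I_1)\times\dots\times G(d,I_n)$.
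There are countably many boxes, and almost every point of $\T^n$ lies in the closures of boxes of arbitrarily small diameter.

For each box fix a homeomorphism $\phi_G\colon\ol\D{}^n\to\ol G$ whose coordinates are conformal maps of $\D$ onto the factors.
A \emph{chart} is a pair $c=(G,s)$, where $G$ is a box and $s\in S$.
We attach to it the map and the set
\[\Phi_c=\Psi_s\circ\phi_G,\qquad\omega^c=\phi_G^{-1}(\omega_s\cap\ol G)\subset\T^n.\]
The map $\Phi_c$ is continuous on $\ol\D{}^n$, holomorphic on $\D^n$, and sends $\D^n$ into $\D^n\times\C^{n+1}$.
By the theorem of F. and M. Riesz, harmonic measure and arc length are equivalent on a rectifiable Jordan curve (see Section VI.1 in \cite{GM}).
Hence
\begin{equation}
\label{riesz}
(\phi_G)_*(m|\omega^c)\ \hbox{ is equivalent to }\ m|(\omega_s\cap\ol G).
\end{equation}

We call the chart $c$ \emph{$N$-admissible} if $\Phi_c(\ol\D{}^n)\subset O_N$ and no non-zero holomorphic function on $\Omega_N$ vanishes on $\Phi_c(\D^n)$.
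Lemma \ref{branching}, applied with small boxes, gives the following.

\begin{cor}
\label{cover}
For every $N\in\N$ and $s\in S$, almost every point of $\omega_s$ belongs to $\ol G$ for some $N$-admissible chart $(G,s)$.
\end{cor}

\section{Spaces of holomorphic functions}
\label{spaces}

Enumerate the charts as $c_1,c_2,\dots$, and write $\nu_c$ for the measure given by Lemma \ref{KO} for the set $\omega^c$.
With $\operatorname{vol}$ denoting the volume in $\C^{2n+1}$, we define the finite measures
\[\mu=\operatorname{vol}|\Omega_1+\sum_i2^{-i}(\Phi_{c_i})_*\nu_{c_i},\qquad\mu_b=\sum_i2^{-i}(\Phi_{c_i})_*(m|\omega^{c_i}).\]
The positive measure $\mu-\mu_b$ is carried by $\D^n\times\C^{n+1}$, while $\mu_b$ is carried by the sheets.
By (\ref{riesz}), the projection of $\mu_b|\Sigma_s$ to $\T^n$ is equivalent to $m|\omega_s$.
Consequently, \emph{we may identify $\UU$ with multiplication by $z_1,\dots,z_n$ on $\K=L^2(\mu_b)$.}

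Let $\V_N$ be the closure of $H^\infty(O_N)$ in $L^2(\mu|O_N)$, with norm $\|\cdot\|_N$.
Since $\mu$ dominates the volume on $\Omega_N$, every $F\in\V_N$ agrees on $\Omega_N$, almost everywhere with respect to $\mu$, with a unique holomorphic function $F^\circ$.
The functionals $F\mapsto F^\circ(x)$, $x\in\Omega_N$, are locally uniformly bounded.
Since the sheets lie in $O_N$, every $F\in\V_N$ also has a restriction to them, which belongs to $\K$.

\begin{lem}
\label{uniqueness}
Let $N\in\N$.
\begin{itemize}
\item[\textup{(a)}] If $F\in\V_N$ and $F^\circ=0$, then $F=0$.
\item[\textup{(b)}] Let $\{F_j\}$ be a bounded sequence in $\V_N$.
If $\int_{\beta_j}|F_j|^2\,d\mu_b\to0$ for Borel sets $\beta_j\subset\Sigma_1$ with $\inf_j\mu_b(\beta_j)>0$, then $F_j\to0$ weakly in $\V_N$.
\end{itemize}
\end{lem}

\noindent
\textbf{Proof.}
If $c$ is $N$-admissible, then $F\mapsto F\circ\Phi_c$ maps $H^\infty(O_N)$ into $A(\D^n)$.
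It is bounded from the norm $\|\cdot\|_N$ to the norm of $L^2(\nu_c)$, by the definition of $\mu$.

(a): Let $F_j\in H^\infty(O_N)$ converge to $F$ in $\V_N$, and let $c$ be $N$-admissible.
The functions $F_j\circ\Phi_c$ tend to zero locally uniformly on $\D^n$, and hence weakly in $L^2(\omega^c)$, by Lemma \ref{KO}(a).
They also converge to $F\circ\Phi_c$ in the norm of $L^2(\omega^c)$.
So $F\circ\Phi_c=0$ almost everywhere on $\omega^c$.
By (\ref{riesz}) and Corollary \ref{cover}, $F=0$ almost everywhere on each sheet.
As $F$ vanishes also on $\Omega_N$, we get $F=0$.

(b): We may assume that $F_j\in H^\infty(O_N)$, and it is enough to show that the limit $F$ of any weakly convergent subsequence is zero.
By Corollary \ref{cover}, the sets $\Phi_c(\omega^c)$ belonging to finitely many $N$-admissible charts $c=(G,1)$ cover $\Sigma_1$ up to a set of measure less than $\frac12\inf_j\mu_b(\beta_j)$.
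Passing to a further subsequence, we find one of these charts with $\inf_j\mu_b(\beta_j\cap\Phi_c(\omega^c))>0$.
On $\Phi_c(\omega^c)$ the finite measures $\mu_b$ and $(\Phi_c)_*(m|\omega^c)$ are equivalent.
Hence the sets $\beta_j'=\omega^c\cap\Phi_c^{-1}(\beta_j)$ satisfy $\inf_jm(\beta_j')>0$.
Moreover $\int_{\beta_j'}|F_j\circ\Phi_c|^2\,dm\to0$.
Lemma \ref{KO}(b) shows that $F^\circ\circ\Phi_c=0$ on $\D^n$.
Since $c$ is $N$-admissible, $F^\circ=0$, and (a) yields $F=0$.

\rightline{$\square$}

Applying (b) to a constant sequence, we see that restriction to the sheets is injective on $\V_N$.
Thus we may regard these spaces as linear manifolds in $\K$:
\[\V_1\subset\V_2\subset\dots\subset\K,\qquad\|f\|_\K\le\|f\|_{N+1}\le\|f\|_N\quad(f\in\V_N).\]
Multiplication by $\varphi\in H^\infty(O_N)$ acts boundedly on $\V_N$, with norm at most $\sup_{O_N}|\varphi|$.
Multiplication by a polynomial $p(z)$ has norm at most $\sup_{\D^n}|p|$, because $\mu$ is carried by $\ol\D{}^n\times\C^{n+1}$.
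By dominated convergence,
\begin{equation}
\label{limit}
\lim_\kk\|z^\kk f\|_N=\|f\|_\K\qquad(f\in\V_N).
\end{equation}

Fix an orthonormal basis $\{e_i\}$ of $\K$ and put $\|f\|_*=\sum_i2^{-i}|\la f,e_i\ra|$.
This is a norm on $\K$, not larger than $\|\cdot\|_\K$, and weakly convergent sequences converge in it.
Weak compactness gives a quantitative form of Lemma \ref{uniqueness}.

\begin{pro}
\label{quantitative}
For every $N\in\N$ there are $\eta_N>0$ and $p_N\in\N$ with the following property.
If $f\in\V_N$ and $\|f\|_N\le1$, then either of the following conditions implies $\|f\|_*<1/N$:
\begin{itemize}
\item[\textup{(a)}] $\|\chi_\beta f\|_\K\le\eta_N$ for a Borel set $\beta\subset\Sigma_1$ with $\mu_b(\beta)\ge1/N$;
\item[\textup{(b)}] there are $\lambda\in K$ and $f_\alpha\in\V_N$ $(\alpha\in\Z_+^n,\ |\alpha|=p_N)$ such that
\[\|f_\alpha\|_N\le N^{p_N}\quad\hbox{ and }\quad\Bigl\|f-\sum_{|\alpha|=p_N}(z-\lambda)^\alpha f_\alpha\Bigr\|_\K\le\eta_N.\]
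\end{itemize}
\end{pro}

\noindent
\textbf{Proof.}
By Lemma \ref{uniqueness}(b), the assertion concerning (a) holds for all sufficiently small $\eta_N$.

We next show that, for some $p_N$, the assertion concerning (b) holds with $0$ in place of $\eta_N$.
Otherwise, for every $p\in\N$ there are $\lambda^{(p)}\in K$ and functions in $\V_N$ satisfying
\[f^{(p)}=\sum_{|\alpha|=p}(z-\lambda^{(p)})^\alpha f_\alpha^{(p)},\quad\|f^{(p)}\|_N\le1,\quad\|f^{(p)}_\alpha\|_N\le N^p,\quad\|f^{(p)}\|_*\ge1/N.\]
The equality holds in $\K$, hence in $\V_N$, and hence for the holomorphic functions on $\Omega_N$.
Along a subsequence, $\lambda^{(p)}\to\lambda\in K$ and $f^{(p)}\to f$ weakly in $\V_N$, where $\|f\|_*\ge1/N$.
The points $x=(z,w)\in\Omega_N$ with $|z-\lambda|<1/(2N)$ form a non-empty open set, by Lemma \ref{domains}(a).
At such a point, along the subsequence,
\[|(f^{(p)})^\circ(x)|\le C_x\,(p+1)^nN^p\,|z-\lambda^{(p)}|^p\to0,\]
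where $C_x$ is the norm of the evaluation at $x$.
Since $\Omega_N$ is connected, $f^\circ=0$.
Thus $f=0$ by Lemma \ref{uniqueness}(a), a contradiction.

Fix such a $p_N$.
If the assertion concerning (b) failed for arbitrarily small $\eta_N$, then we could take a convergent subsequence of the points $\lambda$ and weakly convergent subsequences of the functions $f$ and $f_\alpha$.
The limits would satisfy (b) with $0$ in place of $\eta_N$, together with $\|f\|_N\le1$ and $\|f\|_*\ge1/N$.
This has just been excluded.

\rightline{$\square$}

\section{Construction of the $n$-tuple}
\label{construction}

Choose positive weights $\gamma_N$ such that
\begin{equation}
\label{weights}
\gamma_1=\tfrac12,\qquad\gamma_{N+1}\le\tfrac12\gamma_N,\qquad2\gamma_{N+1}\bigl(1+(2N)^{p_N}\bigr)\le\eta_N\qquad(N\in\N).
\end{equation}
The mapping
\[\bigoplus_{N=1}^\infty\V_N\to\K,\qquad\{f_N\}\mapsto\sum_{N=1}^\infty\gamma_Nf_N,\]
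is a contraction.
Let $\HH$ be its range, with the quotient norm $\|\cdot\|$, and let $X\colon\HH\to\K$ be the inclusion.
Then $\HH$ is a separable Hilbert space and $\|X\|\le1$.
The union of the spaces $\V_N$ is dense in $\HH$, and
\begin{equation}
\label{embed}
\|f\|\le\gamma_N^{-1}\|f\|_N\qquad(f\in\V_N).
\end{equation}
Every $h\in\HH$ has a unique representing sequence $\{f_N\}$ of norm $\|h\|$.
Its partial sums $h^{[N]}=\sum_{j\le N}\gamma_jf_j\in\V_N$ satisfy
\begin{equation}
\label{partial}
\|h^{[N]}\|_N\le\|h\|,\qquad\|h-h^{[N]}\|_\K\le2\gamma_{N+1}\|h\|.
\end{equation}

Let $T_i$ be multiplication by $z_i$ on $\HH$.
Multiplying the representing sequences termwise, we see that $\|p(\TT)\|\le\sup_{\D^n}|p|$ for every polynomial $p$.
So $\TT=(T_1,\dots,T_n)$ is a commuting $n$-tuple of contractions with property (a) of Theorem \ref{main}, and $(X,\UU)$ is a unitary intertwining pair of $\TT$.
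The next three propositions complete the proof of the theorem.

\begin{pro}
\label{asymptote}
The pair $(X,\UU)$ is a unitary asymptote of $\TT$.
\end{pro}

\noindent
\textbf{Proof.}
Let $\K_0$ be the closure of $\bigcup_\kk z^{-\kk}\V_1$ in $\K$.
Since $\V_1$ contains the polynomials in $(z,w)$, the subspace $\K_0$ contains $u(z)w_0^j$ for every $u\in C(\T^n)$ and $j\in\Z_+$.
Hence it contains $u(z)t^j$, where $t=w_0-g_0(z_1)$.
We have $t=1/s$ on $\Sigma_s$, so the characteristic function of each sheet is a uniform limit of polynomials in $t$ on the union of the sheets.
It follows that $\K_0=\K$.
In particular, the pair is minimal.

Let $h\in\V_N$ and $\eps>0$.
There are $\kk\in\Z_+^n$ and $f\in\V_1$ with $\|z^\kk h-f\|_\K<\eps$.
By (\ref{embed}),
\[\|\TT^{\kk+\mm}h\|\le2\|z^\mm f\|_1+\gamma_N^{-1}\|z^\mm(z^\kk h-f)\|_N\qquad(\mm\in\Z_+^n).\]
By (\ref{limit}), the limit of the right side in $\mm$ is at most $2(\|h\|_\K+\eps)+\eps/\gamma_N$.
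Therefore $\inf_\kk\|\TT^\kk h\|\le2\|Xh\|$.
Both sides are continuous functions of $h\in\HH$, because the $T_i$ are contractions.
So the inequality holds on all of $\HH$, and (A1) applies.

\rightline{$\square$}

\begin{pro}
\label{quasianalytic}
For every non-zero $h\in\HH$ the measure $E_{Xh}$ is equivalent to $m|\omega_1$.
Hence $\TT$ is quasianalytic.
\end{pro}

\noindent
\textbf{Proof.}
Suppose that $\|h\|\le1$ and that $h$ vanishes on a set $\beta\subset\Sigma_1$ of positive measure.
By (\ref{partial}) and (\ref{weights}), we have $\|h^{[N]}\|_N\le1$ and $\|\chi_\beta h^{[N]}\|_\K\le\eta_N$ for all $N$.
Proposition \ref{quantitative}(a) gives $\|h^{[N]}\|_*<1/N$ for all large $N$.
Since $h^{[N]}\to h$ in $\K$, we get $h=0$.

Thus a non-zero $h\in\HH$ is non-zero almost everywhere on $\Sigma_1$.
The measure $E_{Xh}$ is the projection of $|h|^2\,d\mu_b$ to $\T^n$.
The first sheet contributes a measure equivalent to $m|\omega_1$.
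The contributions of the other sheets are absolutely continuous with respect to $m|\omega_1$, because $\omega_s\subset\omega_1$.

\rightline{$\square$}

\begin{pro}
\label{spectrum}
We have $\sigma(\TT|\M)\supset K$ for every non-zero invariant subspace $\M$ of $\TT$.
If $\M$ is also hyperinvariant, in particular if $\M=\HH$, then $\sigma(\TT|\M)=K$.
\end{pro}

\noindent
\textbf{Proof.}
Suppose that $\lambda\in K\setminus\sigma(\TT|\M)$.
By (T2) and the Open Mapping Theorem there is a constant $C$ such that every $h\in\M$ can be written as $h=\sum_i(T_i-\lambda_iI)h_i$, with $h_i\in\M$ and $\sum_i\|h_i\|\le C\|h\|$.
Let $h\in\M$ be a unit vector, and let $N\ge C$.
Iterating $p=p_N$ times, we obtain
\[h=\sum_{|\alpha|=p}(z-\lambda)^\alpha h_\alpha,\qquad\sum_{|\alpha|=p}\|h_\alpha\|\le N^p.\]
By (\ref{partial}) we have $\|h^{[N]}\|_N\le1$ and $\|h_\alpha^{[N]}\|_N\le N^p$.
Since $|(z-\lambda)^\alpha|\le2^p$ on the sheets, (\ref{partial}) and (\ref{weights}) also give
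\[\Bigl\|h^{[N]}-\sum_{|\alpha|=p}(z-\lambda)^\alpha h_\alpha^{[N]}\Bigr\|_\K\le2\gamma_{N+1}\bigl(1+(2N)^p\bigr)\le\eta_N.\]
Thus $\|h^{[N]}\|_*<1/N$, by Proposition \ref{quantitative}(b).
Letting $N\to\infty$ we get $h=0$, a contradiction.

For the reverse inclusion, observe that every $\varphi\in H^\infty(O_N)$ is a bounded multiplier of $\HH$.
Indeed, if $\{f_j\}$ is the representing sequence of $h$ of minimal norm, then
\[\varphi h=\varphi h^{[N]}+\sum_{j>N}\gamma_j\,\varphi f_j.\]
Here $\varphi$ acts on $\V_j$ with norm at most $\sup_{O_N}|\varphi|$ for all $j\ge N$.
So (\ref{embed}) and (\ref{partial}) yield $\|\varphi h\|\le(\gamma_N^{-1}+1)\sup_{O_N}|\varphi|\,\|h\|$.

If $\lambda\notin K$, then multiplication by the functions $\varphi_i$ of Lemma \ref{domains}(b) gives operators $A_i$ which commute with $\TT$ and satisfy $\sum_i(T_i-\lambda_iI)A_i=I$.
They leave every hyperinvariant subspace $\M$ invariant, so $\lambda\notin\sigma(\TT|\M)$ by (T3).

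\rightline{$\square$}

\section{Consequences and examples}
\label{consequences}

A commuting $n$-tuple $\TT$ is called a.c.\ if the unitary $n$-tuple $\UU$ in its asymptote is a.c.
In that case the \emph{residual set} $\omega_a(\TT)$ is the measurable support of the spectral measure of $\UU$, determined up to a null set.
If $\TT$ is also quasianalytic, then $\omega_a(\TT)$ coincides with the \emph{quasianalytic spectral set} $\pi_a(\TT)$; see \cite[Theorem 40]{Ker}.
Taking multiplication by the coordinates on $L^2(\omega)$ for $\UU$, we obtain the following from Theorem \ref{main}.

\begin{cor}
\label{pairs}
Let $\omega\subset\T^n$ be a Borel set of positive measure, and let $K\subset\ol\D{}^n$ be compact.
There is an a.c.\ quasianalytic commuting $n$-tuple $\TT$ of contractions with $\sigma(\TT)=K$ and $\pi_a(\TT)=\omega$ if and only if $K$ is connected and $m(\omega\setminus K)=0$.
In that case $\TT$ can be chosen so that its unitary asymptote has multiplicity one.
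\end{cor}

For $n=1$ this answers the general question of K\'erchy and Szalai affirmatively, even within the class of asymptotically cyclic quasianalytic contractions studied in \cite{KSz14}.
Absolute continuity is no real restriction here.
Indeed, every contraction is the orthogonal sum of an a.c.\ contraction and a singular unitary operator.
If the second summand is present, then quasianalyticity forces the contraction to be a scalar multiple of the identity.

The norm of the inverse can be controlled as well.
The case $K=\omega=J$ of the next proposition, where $J$ is a closed arc, answers Question 2 of \cite{KSz15}.

\begin{pro}
\label{inverse}
Let $n=1$, let $\UU$ and $K$ satisfy condition \textup{(ii)} of Theorem \ref{main}, and suppose that $0\notin K$.
Given any $c>0$, the contraction $T$ in that theorem can be chosen so that $\|T^{-1}\|>c$.
\end{pro}

\noindent
\textbf{Proof.}
The function $1/z\in\K$ does not belong to $\V_1$.
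Indeed, if $f\in\V_1$ and $zf=1$, then $zf^\circ=1$ on $\Omega_1$; but $\Omega_1$ contains points with $z=0$.
Put $b=2c\|1\|_1$.
The ball $\{f\in\V_1:\|f\|_1\le b\}$ is weakly compact, hence closed in $\K$, so its distance $\delta$ from $1/z$ is positive.
Conditions (\ref{weights}) allow us to take $\gamma_2<\delta/(2b)$.

Suppose that $\|T^{-1}\|\le c$.
By (\ref{embed}), the vector $h=T^{-1}1=1/z$ satisfies $\|h\|\le b$.
Then (\ref{partial}) gives $\|h^{[1]}\|_1\le b$ and $\|h-h^{[1]}\|_\K<\delta$, a contradiction.

\rightline{$\square$}

\begin{ex}
\label{examples}
\textup{(a) Let $n=1$ and let $\omega$ be any set of positive measure, for instance a nowhere dense compact set.
Then $\T$, and also every closed arc containing $\omega$, is the spectrum of a quasianalytic contraction with residual set $\omega$.}

\textup{(b) Let $n\ge2$, and let $K$ be the union of $\T^n$, the sphere $\{|z|=1/2\}$ and the segment $\{(t,\dots,t):1/(2\sqrt n)\le t\le1\}$.
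Then $K$ is the Taylor spectrum of a quasianalytic $n$-tuple of contractions whose unitary asymptote is multiplication by the coordinates on $L^2(\T^n)$.
The open ball $\{|z|<1/2\}$ is disjoint from $K$, although every function holomorphic near the sphere extends to this ball by Hartogs' theorem.
So quasianalyticity does not imply holomorphic convexity of the spectrum, even in multiplicity one.}

\textup{(c) Absolute continuity cannot be omitted from Theorem \ref{main}.
Let $U$ be the simple bilateral shift, and let $(X,(U,U))$ be a unitary asymptote of a quasianalytic pair $(T_1,T_2)$; the unilateral shift, taken twice, is such a pair.
Since $X$ is injective and $X(T_1-T_2)=0$, we have $T_1=T_2$.
Hence the spectrum of the pair lies in the diagonal of $\C^2$.}
\end{ex}

In the singular case, therefore, the analytic relations satisfied by $\UU$ give further restrictions.
We do not know their full extent.

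\begin{que}
\label{singular}
Let $n\ge2$.
Which singular commuting $n$-tuples of unitaries are unitary asymptotes of quasianalytic $n$-tuples of contractions, and which Taylor spectra can occur with them?
\end{que}

\end{document}
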